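\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\SO}{\mathrm{SO}(3)}

\title[A short proof of stabilization for the intrinsic GEB]{A short proof of boundary feedback stabilization for the intrinsic geometrically exact beam model}
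\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodriguez and Leugering proved that a geometrically exact beam written in intrinsic variables (IGEB), clamped at one end and subject to a velocity feedback at the other, is locally exponentially stable for the $H^1$ and $H^2$ norms. We give a short, self-contained proof. A known multiplier makes the linearized operator strictly dissipative in $L^2$. A single contraction, in a space of exponentially decaying functions, then produces the global solution together with its decay, for either norm. We use neither Riemann invariants nor the local existence and Lyapunov theory of nonlinear hyperbolic systems, and we need one derivative fewer of the initial curvature. The corresponding theorem for positions and rotations (GEB) follows by integrating two ordinary differential equations.
\end{abstract}

\maketitle

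\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Slender wings, turbine blades and flexible robot arms can bend and twist too far to be described by linear beam equations. The \emph{geometrically exact beam} (GEB) model of Reissner \cite{reissner} and Simo \cite{simo} allows for such motions. Taking velocities and strains as unknowns turns it into the \emph{intrinsic} (IGEB) model of Hodges \cite{hodges}, a first-order system with a quadratic nonlinearity and a linear lower order term which need not be small.

Rodriguez \& Leugering \cite{RL} showed that damping one end of the beam stabilizes the IGEB model locally and exponentially. Their proof diagonalizes the system, constructs weights satisfying three matrix inequalities, and concludes by the existence and stability theorems of Bastin \& Coron \cite{BC16, BC17}. Here we prove the same theorem from one integration by parts, two textbook facts on linear semigroups, and the Banach fixed point theorem.

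\subsection{The models}

We keep the notation of \cite{RL}, where the mechanical background may be found. The beam is fixed throughout. It has length $\ell>0$, density $\rho>0$ and cross section area $a>0$, and its inertia and stiffness matrices $J, S_1, S_2\in\R^{3\times3}$ are constant, diagonal and positive definite. Its shape before deformation is given by $R\colon[0,\ell]\to\SO$, with curvature $\Upsilon_c=\vect(R^\intercal R')$. Here $\widehat{\xi}$ is the matrix of $\zeta\mapsto\xi\times\zeta$ in $\R^3$, $\vect(\widehat{\xi}\,)=\xi$, and $e_1=(1,0,0)^\intercal$. The feedback parameters are $\mu_1,\mu_2>0$.

\subsubsection*{The GEB model}
To the position $\bp(x,t)\in\R^3$ of the centerline and the orientation $\bR(x,t)\in\SO$ of the cross sections, one associates the velocities and strains
\begin{equation}\label{eq:VWGU}
\begin{aligned}
V&=\bR^\intercal\partial_t\bp, & W&=\vect(\bR^\intercal\partial_t\bR),\\
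\Gamma&=\bR^\intercal\partial_x\bp-e_1, \qquad & \Upsilon&=\vect(\bR^\intercal\partial_x\bR)-\Upsilon_c.
\end{aligned}
\end{equation}
The closed-loop system, for $x\in(0,\ell)$ and $t>0$, is
\begin{equation}\label{eq:GEB}
\begin{cases}
\rho a\,\partial_t^2\bp=\partial_x(\bR S_1\Gamma),\\
\rho\,\partial_t(\bR JW)=\partial_x(\bR S_2\Upsilon)+(\partial_x\bp)\times(\bR S_1\Gamma),\\
\bp=h^{\bp},\quad \bR=h^{\bR} &\text{at }x=\ell,\\
\bR S_1\Gamma=\mu_1\bR V,\quad \bR S_2\Upsilon=\mu_2\bR W &\text{at }x=0,\\
\bp=\bp^0,\quad \partial_t\bp=v^0,\quad \bR=\bR^0,\quad \bR W=w^0 &\text{at }t=0.
\end{cases}
\end{equation}

\subsubsection*{The transformation}
Formulas \eqref{eq:VWGU} map $(\bp,\bR)$ to the column vector $y=(v,s)\in\R^{12}$, where $v=(V,W)$ and $s=(\Gamma,\Upsilon)$. The initial data are mapped to
\begin{equation}\label{eq:y0}
y^0=\Big((\bR^0)^\intercal v^0,\ (\bR^0)^\intercal w^0,\ (\bR^0)^\intercal(\bp^0)'-e_1,\ \vect\big((\bR^0)^\intercal(\bR^0)'\big)-\Upsilon_c\Big).
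\end{equation}

\subsubsection*{The IGEB model}
Set $\bM=\rho\diag(aI_3,J)$, $\bC=\diag(S_1,S_2)^{-1}$ and $\mu=\diag(\mu_1I_3,\mu_2I_3)$, where $I_n$ is the identity matrix of size $n$. The system for $y$ is
\begin{equation}\label{eq:IGEB}
\begin{cases}
\partial_ty+A\partial_xy+\bar B(x)y=\bar g(y),\\
v(\ell,t)=0,\qquad \bC^{-1}s(0,t)=\mu v(0,t),\\
y(x,0)=y^0(x),
\end{cases}
\end{equation}
with the coefficients
\[
A=-\begin{bmatrix}0&(\bM\bC)^{-1}\\ I_6&0\end{bmatrix},\quad
\bar B=\begin{bmatrix}0&-\bM^{-1}\bE\bC^{-1}\\ \bE^\intercal&0\end{bmatrix},\quad
\bE=\begin{bmatrix}\widehat{\Upsilon}_c&0\\ \widehat{e}_1&\widehat{\Upsilon}_c\end{bmatrix},
\]
and the quadratic nonlinearity
\[
\bar g(y)=-\diag(\bM^{-1},I_6)
\begin{bmatrix}
\rho a\,W\times V+(S_1\Gamma)\times\Upsilon\\
\rho\,W\times JW+(S_1\Gamma)\times\Gamma+(S_2\Upsilon)\times\Upsilon\\
W\times\Gamma+V\times\Upsilon\\
W\times\Upsilon
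\end{bmatrix}.
\]

\subsection{Main results}

Let $\bL^2=\bH^0=L^2(0,\ell;\R^{12})$ and $\bH^k=H^k(0,\ell;\R^{12})$. The linear part of \eqref{eq:IGEB} is the operator $\cA u=-Au'-\bar Bu$, with domain
\[
\cD=\big\{u=(v,s)\in\bH^1\colon\ v(\ell)=0,\ \ \bC^{-1}s(0)=\mu v(0)\big\}.
\]

\begin{definition}\label{def:comp}
A datum $y^0\in\bH^1$ is compatible to order $0$ if $y^0\in\cD$. A datum $y^0\in\bH^2$ is compatible to order $1$ if both $y^0$ and $\cA y^0+\bar g(y^0)$ lie in $\cD$.
\end{definition}

\begin{definition}\label{def:stab}
The zero state of \eqref{eq:IGEB} is locally $H^k$ exponentially stable if there are $\varepsilon,\alpha>0$ and $\eta\geq1$ with the following property. Whenever $y^0\in\bH^k$ is compatible to order $k-1$ and $\|y^0\|_{\bH^k}\leq\varepsilon$, System \eqref{eq:IGEB} has exactly one solution $y\in C^0([0,\infty);\bH^k)$, and
\[
\|y(t)\|_{\bH^k}\leq\eta e^{-\alpha t}\|y^0\|_{\bH^k}\qquad\text{for all }t\geq0.
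\]
\end{definition}

\begin{theorem}\label{thm:IGEB}
Let $k\in\{1,2\}$ and $\bar B\in C^{k-1}([0,\ell];\R^{12\times12})$. Then the zero state of \eqref{eq:IGEB} is locally $H^k$ exponentially stable, for all $\mu_1,\mu_2>0$.
\end{theorem}

\subsubsection*{Idea of the proof}
The semigroup generated by $\cA$ decays exponentially in $\bL^2$. The usual principle of linearized stability does not apply directly, because $\bar g$ maps neither $\bL^2$ nor $\cD$ into itself. We therefore work in the space $X_k$ of functions whose derivatives in $x$ \emph{and} $t$, up to order $k$, decay like $e^{-\alpha t}$ in $\bL^2$. This space carries no boundary condition, so $\bar g$ preserves it. Solving the linear system with compatible data preserves it too: $\partial_ty$ solves a system of the same form, and the equation gives $\partial_xy$. The solution is thus obtained as a fixed point in $X_k$, and the bound on its norm is the stability estimate.

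\begin{remark}
Theorem \ref{thm:IGEB} is \cite[Th.~1.5]{RL}, with the assumption $\bar B\in C^k$ relaxed to $\bar B\in C^{k-1}$. The next statement is its consequence \cite[Th.~1.7]{RL}. In both, the constants depend on $\mu_1,\mu_2$ and on the beam, including $R$.
\end{remark}

\begin{theorem}\label{thm:GEB}
Let $R\in H^3(0,\ell;\SO)$ and $\mu_1,\mu_2>0$. There are $\varepsilon,C_1,C_2>0$ with the following property. Let $v^0,w^0\in C^2([0,\ell];\R^3)$, $\bp^0\in H^3(0,\ell;\R^3)$, $\bR^0\in H^3(0,\ell;\SO)$, $h^{\bp}=\bp^0(\ell)$ and $h^{\bR}=\bR^0(\ell)$. If the datum \eqref{eq:y0} is compatible to order $1$ and $\|y^0\|_{\bH^2}\leq\varepsilon$, then \eqref{eq:GEB} has exactly one solution $(\bp,\bR)\in C^2([0,\ell]\times[0,\infty);\R^3\times\SO)$, and
\[
|\partial_t\bp|+\|\partial_t\bR\|+|\Gamma|+|\Upsilon|\leq C_1e^{-C_2t}\qquad\text{in }[0,\ell]\times[0,\infty).
\]
\end{theorem}

\subsection{Brief state of the art}

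The earlier proofs known to us start from local solutions of the nonlinear system and extend them by means of a Lyapunov functional involving $y,\dots,\partial_t^ky$. In \cite{RL}, and in the quantitative study \cite{artola}, this part of the work is done by \cite[Th.~10.1, 10.2]{BC17} for $k=1$; the case $k=2$ of \cite{RL} rests on \cite[App.~B, Th.~6.10]{BC16}. Rodriguez \cite{networks} (see also \cite{thesis}) treats more general beams and star-shaped networks, and builds the functional in the physical variables. This is the most direct earlier proof that we know. It still obtains its local solutions through Riemann invariants and \cite{BC16, BC17}.

The linear ingredient of our proof is not new. The linearization of \eqref{eq:IGEB} is a port-Hamiltonian system, whose exponential stability in $\bL^2$ follows from Villegas, Zwart, Le Gorrec \& Maschke \cite{VZGM}; see also \cite[Th.~9.1.3]{JZ}. Lemma \ref{lem:diss} is the multiplier method \cite{komornik} with the exponential multiplier of Mora \& Morris \cite{MM}, and the functional of \cite{RL} also has the form of an energy plus a weighted cross term. We prove the lemma in full.

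Fixed points in spaces of decaying functions go back to Lyapunov and Perron \cite{perron}. Differentiating in time and recovering space derivatives from the equation is standard for hyperbolic problems \cite{RM}, and \cite{KT} is a related study of smooth global solutions of exponentially stable linear systems. Our contribution is to combine these ideas so that the $\bL^2$ estimate for the linear system yields all of Theorem \ref{thm:IGEB}, existence included.

\subsection{Notation}

From now on, $\R^{12}$ carries the energy inner product
\[
\langle u,\tilde u\rangle=v^\intercal\bM\tilde v+s^\intercal\bC^{-1}\tilde s,\qquad u=(v,s),\quad\tilde u=(\tilde v,\tilde s).
\]
The norm $|u|$, the operator norms of $12\times12$ matrices and the norms of $\bH^k$ are computed from it. In Definition \ref{def:stab}, this affects only the values of $\varepsilon$ and $\eta$. The space $\R^3$ keeps its Euclidean norm. We write $y(t)$ for $y(\cdot,t)$, and $c$ for constants depending only on the beam and on $\mu$.

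\subsection{Outline}

Section \ref{sec:linear} treats the linearized system in $\bL^2$. Theorem \ref{thm:IGEB} is proved in Section \ref{sec:IGEB}, and Theorem \ref{thm:GEB} in Section \ref{sec:GEB}.

\section{Beam energy and the linearized system}\label{sec:linear}

\subsection{A modified energy}

In this section $\bar B$ is only assumed continuous. Since $\bM$ and $\bC$ are diagonal, the definitions of $A$ and $\bar B$ give
\begin{equation}\label{eq:sym}
\langle Au,\tilde u\rangle=-s^\intercal\bC^{-1}\tilde v-v^\intercal\bC^{-1}\tilde s,\qquad\langle\bar Bu,u\rangle=0.
\end{equation}
In particular, the invertible matrix $A$ is symmetric for $\langle\cdot,\cdot\rangle$. If $u\in\cD$, then $\langle Au,u\rangle$ vanishes at $x=\ell$ and equals $-2v^\intercal\mu v$ at $x=0$, where $u=(v,\bC\mu v)$. We may therefore fix $\delta>0$ so small that $\delta\|A^{-1}\|\leq\frac12$ and
\begin{equation}\label{eq:flux}
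\langle Au(\ell),u(\ell)\rangle=0,\qquad\langle Au(0),u(0)\rangle\leq-\delta|u(0)|^2\qquad\text{for all }u\in\cD.
\end{equation}
Set $\gamma=1+2\max_{x}\|A^{-1}\bar B(x)\|$ and $\alpha=\delta e^{-\gamma\ell}/6$. The formula
\[
(u,\tilde u)_*=\int_0^\ell\big\langle u+\delta e^{-\gamma x}A^{-1}u,\ \tilde u\big\rangle\,dx
\]
defines an inner product on $\bL^2$, with $\frac12\|u\|_{\bL^2}^2\leq\|u\|_*^2\leq\frac32\|u\|_{\bL^2}^2$.

\begin{lemma}\label{lem:diss}
For all $u\in\cD$, one has $(\cA u,u)_*\leq-2\alpha\|u\|_*^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, and since $A^{-1}\cA u=-u'-A^{-1}\bar Bu$,
\begin{align*}
2\langle\cA u,u\rangle&=-\langle Au,u\rangle',\\
2e^{-\gamma x}\langle A^{-1}\cA u,u\rangle&=-\big(e^{-\gamma x}|u|^2\big)'-e^{-\gamma x}\big[\gamma|u|^2+2\langle A^{-1}\bar Bu,u\rangle\big].
\end{align*}
The square bracket is at least $|u|^2$. Add $\delta$ times the second line to the first, integrate, and use \eqref{eq:flux}:
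\[
2(\cA u,u)_*\leq\langle Au(0),u(0)\rangle+\delta|u(0)|^2-\delta e^{-\gamma\ell}\|u\|_{\bL^2}^2\leq-4\alpha\|u\|_*^2.\qedhere
\]
\end{proof}

\subsection{The semigroup}

We recall the Lumer--Phillips theorem \cite[Ch.~1, Th.~4.3]{pazy}: a densely defined operator $L$ in a real Hilbert space generates a strongly continuous semigroup of contractions if $(Lu,u)\leq0$ on its domain and $\lambda-L$ is onto for some $\lambda>0$.

\begin{lemma}\label{lem:semigroup}
The operator $\cA$ generates a strongly continuous semigroup on $\bL^2$, and $\|e^{t\cA}u\|_{\bL^2}\leq\sqrt3\,e^{-2\alpha t}\|u\|_{\bL^2}$ for all $u\in\bL^2$ and $t\geq0$.
\end{lemma}

\begin{proof}
Let $f\in\bL^2$. The solutions $u\in\bH^1$ of the linear ordinary differential equation $-Au'-\bar Bu=f$ are parametrized by $u(0)\in\R^{12}$, and the condition $u\in\cD$ is a system of twelve linear equations for $u(0)$. By Lemma \ref{lem:diss}, the homogeneous system ($f=0$) has only the zero solution. Hence the system is solvable for every $f$, that is, $\cA$ is onto. As $\cD$ is dense, the Lumer--Phillips theorem applies to $L=\cA+2\alpha$ and $\lambda=2\alpha$, with the inner product $(\cdot,\cdot)_*$. It gives $\|e^{t\cA}u\|_*\leq e^{-2\alpha t}\|u\|_*$.
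\end{proof}

The second textbook fact is Duhamel's formula, valid for any strongly continuous semigroup \cite[Ch.~4, Cor.~2.2 and 2.5]{pazy}. For $y^0\in\bL^2$ and $f\in C^0([0,\infty);\bL^2)$, let $y=Y(y^0,f)$ be the continuous function
\begin{equation}\label{eq:duhamel}
y(t)=e^{t\cA}y^0+\int_0^te^{\tau\cA}f(t-\tau)\,d\tau.
\end{equation}
If $y^0\in\cD$ and $f\in C^1([0,\infty);\bL^2)$, then $y\in C^1([0,\infty);\bL^2)$ and
\begin{equation}\label{eq:classical}
y(t)\in\cD,\qquad\partial_ty=\cA y+f,\qquad\partial_ty=Y\big(\cA y^0+f(0),\,\partial_tf\big).
\end{equation}
The last identity is obtained by differentiating \eqref{eq:duhamel}.

\section{Proof of Theorem \ref{thm:IGEB}}\label{sec:IGEB}

\subsection{Strategy and proof}

Fix $k\in\{1,2\}$ and $\bar B\in C^{k-1}$. We solve the equation $y=Y(y^0,\bar g(y))$ on the whole half-line at once. Let $X_0$ be the space of those $z\in C^0([0,\infty);\bL^2)$ for which
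\[
\|z\|_{X_0}=\sup_{t\geq0}e^{\alpha t}\|z(t)\|_{\bL^2}
\]
is finite. For $m\in\{1,2\}$, let $X_m$ consist of those $z\in X_{m-1}$ whose distributional derivatives $\partial_tz$ and $\partial_xz$ also lie in $X_{m-1}$, with
\[
\|z\|_{X_m}=\|z\|_{X_{m-1}}+\|\partial_tz\|_{X_{m-1}}+\|\partial_xz\|_{X_{m-1}}.
\]
Each $X_m$ is a Banach space, contained in $C^j([0,\infty);\bH^{m-j})$ for $0\leq j\leq m$, and
\begin{equation}\label{eq:decay}
\|z(t)\|_{\bH^m}\leq e^{-\alpha t}\|z\|_{X_m}.
\end{equation}
We need one estimate for $\bar g$ and one for $Y$.

\begin{lemma}\label{lem:g}
The map $\bar g$ sends $X_k$ into itself, and
\[
\|\bar g(z)-\bar g(\tilde z)\|_{X_k}\leq c\,\big(\|z\|_{X_k}+\|\tilde z\|_{X_k}\big)\|z-\tilde z\|_{X_k}.
\]
\end{lemma}

\begin{proof}
Write $\bar g(u)=b(u,u)$ with $b$ bilinear and symmetric. Since $\bH^1$ embeds in $L^\infty$, the map $b$ is bounded from $X_0\times X_1$ to $X_0$. The Leibniz rule
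\[
\partial\, b(z,\tilde z)=b(\partial z,\tilde z)+b(\partial\tilde z,z),\qquad\partial\in\{\partial_t,\partial_x\},
\]
shows that $b$ is bounded from $X_1\times X_1$ to $X_1$, and then from $X_2\times X_2$ to $X_2$. Finally, $\bar g(z)-\bar g(\tilde z)=b(z+\tilde z,z-\tilde z)$.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $0\leq m\leq k$ and $(y^0,f)\in\bH^m\times X_m$. Assume that $y^0\in\cD$ if $m\geq1$, and also that $\cA y^0+f(0)\in\cD$ if $m=2$. Then $y=Y(y^0,f)$ lies in $X_m$, and
\[
\|y\|_{X_m}\leq c\,\big(\|y^0\|_{\bH^m}+\|f\|_{X_m}\big).
\]
\end{lemma}

\begin{proof}
We argue by induction on $m$. For $m=0$, Lemma \ref{lem:semigroup} and \eqref{eq:duhamel} give
\[
e^{\alpha t}\|y(t)\|_{\bL^2}\leq\sqrt3\,\|y^0\|_{\bL^2}+\sqrt3\,\|f\|_{X_0}\int_0^\infty e^{-\alpha\tau}\,d\tau.
\]
Let $m\geq1$ and $N=\|y^0\|_{\bH^m}+\|f\|_{X_m}$. Both pairs $(y^0,f)$ and $(\cA y^0+f(0),\partial_tf)$ satisfy the assumptions at order $m-1$, with norms at most $cN$ in $\bH^{m-1}\times X_{m-1}$. By \eqref{eq:classical} and the induction hypothesis, $y$ and $\partial_ty$ lie in $X_{m-1}$, with norms at most $cN$. Since $\bar B\in C^{m-1}$, the same is true of
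\[
\partial_xy=A^{-1}(f-\partial_ty-\bar By).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IGEB}]
\emph{Step 1: Existence and decay.}
Let $K\geq1$ exceed the constants of Lemmas \ref{lem:g} and \ref{lem:Y}, and be such that $\|e^{-\alpha t}u\|_{X_k}\leq K\|u\|_{\bH^k}$ for all $u\in\bH^k$. Set $\varepsilon=1/(8K^3)$. Let $y^0$ be compatible to order $k-1$ with $\|y^0\|_{\bH^k}\leq\varepsilon$, and put $r=2K\|y^0\|_{\bH^k}$, so that $K^2r\leq\frac14$. Define
\[
\mathcal Z=\big\{z\in X_k\colon\ z(0)=y^0,\ \|z\|_{X_k}\leq r\big\},\qquad\mathcal Tz=Y(y^0,\bar g(z)).
\]
The set $\mathcal Z$ is closed in $X_k$ and contains $e^{-\alpha t}y^0$.

Let $z,\tilde z\in\mathcal Z$. Both $\bar g(z)$ and $\bar g(\tilde z)$ equal $\bar g(y^0)$ at $t=0$. Hence Lemma \ref{lem:Y}, with $m=k$, applies to the pair $(y^0,\bar g(z))$, by Definition \ref{def:comp}, and also to the pair $(0,\bar g(z)-\bar g(\tilde z))$. Together with Lemma \ref{lem:g}, it gives
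\begin{align*}
\|\mathcal Tz\|_{X_k}&\leq\tfrac12r+K^2r^2\leq r,\\
\|\mathcal Tz-\mathcal T\tilde z\|_{X_k}&\leq2K^2r\,\|z-\tilde z\|_{X_k}\leq\tfrac12\|z-\tilde z\|_{X_k}.
\end{align*}
As $(\mathcal Tz)(0)=y^0$, the map $\mathcal T$ is a contraction of $\mathcal Z$ into itself. Its fixed point $y$ solves \eqref{eq:IGEB} by \eqref{eq:classical}, and \eqref{eq:decay} yields
\[
\|y(t)\|_{\bH^k}\leq re^{-\alpha t}=2Ke^{-\alpha t}\|y^0\|_{\bH^k}.
\]

\emph{Step 2: Uniqueness.}
Let $\tilde y\in C^0([0,T];\bH^1)$ be any solution with the same datum. It takes values in $\cD$, and the equation shows that $\tilde y\in C^1([0,T];\bL^2)$. Both $y$ and $\tilde y$ are bounded on $[0,\ell]\times[0,T]$, and $\bar g$ is Lipschitz on bounded subsets of $\R^{12}$. By Lemma \ref{lem:diss}, there is thus a constant $C$ such that
\[
\tfrac{\mathrm d}{\mathrm dt}\|y-\tilde y\|_*^2\leq2\big(\bar g(y)-\bar g(\tilde y),\,y-\tilde y\big)_*\leq C\|y-\tilde y\|_*^2\qquad\text{on }[0,T].
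\]
Gronwall's inequality gives $\tilde y=y$.
\end{proof}

\subsection{Additional comments}

\subsubsection*{The decay rate}
For $u\in\cD$ one has $|u|^2=v^\intercal(\bM+\mu\bC\mu)v$ at $x=0$, and computing $A^2$ shows that $\|A^{-1}\|=\max_i(\bM_{ii}\bC_{ii})^{1/2}$. Both requirements on $\delta$ are therefore met by
\[
\delta=\min_{1\leq i\leq6}\frac{\mu_{ii}}{\bM_{ii}+\bC_{ii}\,\mu_{ii}^2}.
\]
The rate $\alpha=\delta e^{-\gamma\ell}/6$ is then explicit, and it is the same for $k=1$ and $k=2$.

\subsubsection*{Other boundary conditions}
The twelve boundary conditions enter the estimates only through \eqref{eq:flux}. The proof is unchanged for a free end, $s(\ell,t)=0$, and for any matrix $\mu$ with positive definite symmetric part.

\section{Proof of Theorem \ref{thm:GEB}}\label{sec:GEB}

Since $\Upsilon_c\in H^2\subset C^1$, Section \ref{sec:IGEB} applies with $k=2$ and provides $\varepsilon$ and a solution $y=(V,W,\Gamma,\Upsilon)$ of \eqref{eq:IGEB} with $\|y\|_{X_2}\leq2K\varepsilon$. The elements of $X_1$ are continuous, so $y$ is of class $C^1$ on $[0,\ell]\times[0,\infty)$, and $|y|\leq ce^{-\alpha t}$ there. As in \cite{RL}, the last six equations of \eqref{eq:IGEB} serve as integrability conditions for \eqref{eq:VWGU}. We apply this classical argument directly to $\bR$, without quaternions.

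\subsubsection*{Step 1: Comparison of the two systems}
Set $\kappa=\Upsilon+\Upsilon_c$. For $\R^3$-valued functions $\xi$, let $\nabla_t\xi=\partial_t\xi+W\times\xi$ and $\nabla_x\xi=\partial_x\xi+\kappa\times\xi$. Written in blocks of three, the governing equations of \eqref{eq:IGEB} are
\begin{gather}
\rho a\nabla_tV=\nabla_x(S_1\Gamma),\qquad\rho\nabla_t(JW)=\nabla_x(S_2\Upsilon)+(\Gamma+e_1)\times S_1\Gamma,\label{eq:balance}\\
\nabla_t(\Gamma+e_1)=\nabla_xV,\qquad\partial_t\kappa=\nabla_xW,\label{eq:integrability}
\end{gather}
while \eqref{eq:VWGU} is equivalent to
\begin{align}
\partial_t\bR&=\bR\widehat W, & \partial_t\bp&=\bR V,\label{eq:time}\\
\partial_x\bR&=\bR\widehat\kappa, & \partial_x\bp&=\bR(\Gamma+e_1).\label{eq:space}
\end{align}
Whenever a $C^2$ pair $(\bp,\bR)$ is related to $(V,W,\Gamma,\Upsilon)$ by \eqref{eq:time}--\eqref{eq:space}, one has $\partial_t(\bR\xi)=\bR\nabla_t\xi$ and $\partial_x(\bR\xi)=\bR\nabla_x\xi$. Multiplication by the rotation $\bR$ then turns \eqref{eq:balance} into the governing equations of \eqref{eq:GEB}, and the condition of \eqref{eq:IGEB} at $x=0$ into that of \eqref{eq:GEB}. The condition $v(\ell,\cdot)=0$ says that $\bp(\ell,\cdot)$ and $\bR(\ell,\cdot)$ are constant. Finally, since $\widehat\kappa\,\widehat W-\widehat W\widehat\kappa=\widehat{\kappa\times W}$, equations \eqref{eq:integrability} express the equality of the mixed second derivatives of $\bp$ and of $\bR$.

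\subsubsection*{Step 2: Existence and decay}
For each $x$, define $\bR$ and then $\bp$ by the linear ordinary differential equations \eqref{eq:time}, with initial values $\bR^0(x)$ and $\bp^0(x)$. As $\widehat W$ is skew-symmetric, $\bR\bR^\intercal$ is constant in time and $\bR$ stays in $\SO$. The coefficients and initial values are $C^1$, so $(\bp,\bR)$ is $C^1$ and \eqref{eq:time} may be differentiated with respect to the parameter $x$. The differences
\[
Z=\partial_x\bR-\bR\widehat\kappa,\qquad\zeta=\partial_x\bp-\bR(\Gamma+e_1)
\]
vanish at $t=0$ by \eqref{eq:y0}. The second equation of \eqref{eq:integrability} gives
\[
\partial_tZ=Z\widehat W+\bR\big(\partial_x\widehat W+\widehat\kappa\,\widehat W-\widehat W\widehat\kappa-\partial_t\widehat\kappa\big)=Z\widehat W,
\]
so $Z=0$. The first one then gives $\partial_t\zeta=\bR\big(\nabla_xV-\nabla_t(\Gamma+e_1)\big)=0$, so $\zeta=0$. Thus \eqref{eq:time}--\eqref{eq:space} hold. Their right-hand sides are $C^1$, hence $(\bp,\bR)$ is $C^2$. It solves \eqref{eq:GEB}, by Step 1, \eqref{eq:y0} and the choice of $h^{\bp},h^{\bR}$. Since $|\partial_t\bp|=|V|$ and $\|\partial_t\bR\|=|W|$, the decay estimate holds with $C_2=\alpha$.

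\subsubsection*{Step 3: Uniqueness}
By Step 1, formulas \eqref{eq:VWGU} map any $C^2$ solution of \eqref{eq:GEB} to a $C^1$ solution of \eqref{eq:IGEB} with datum $y^0$. The latter equals $y$, because uniqueness was proved in $C^0([0,T];\bH^1)$. The pair $(\bp,\bR)$ is then determined by \eqref{eq:time} and its initial value.\qed

\section{Conclusion and perspectives}

Global existence and exponential decay of small solutions, in $\bH^1$ and in $\bH^2$, both follow from the linear inequality of Lemma \ref{lem:diss}. We end with a further consequence of this inequality, which the proofs above do not use.

\subsubsection*{Large solutions}
Theorem \ref{thm:IGEB} requires only that $\bar g$ be quadratic. For the specific $\bar g$ of the beam, more is true. Let $u=(V,W,\Gamma,\Upsilon)$, set $P=\rho aV$, $\Pi=\rho JW$, $\Phi=S_1\Gamma$, $\Psi=S_2\Upsilon$, and let $[\cdot,\cdot,\cdot]$ be the triple product in $\R^3$. Using $A^{-1}u=-(s,\bM\bC v)$ and dropping the products with two parallel factors, we find
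\begin{align*}
-\langle\bar g(u),u\rangle&=[V,\Phi,\Upsilon]+[W,\Phi,\Gamma]+[W,\Psi,\Upsilon]\\
&\quad+[\Phi,V,\Upsilon]+[\Phi,W,\Gamma]+[\Psi,W,\Upsilon]=0,\\
\langle\bar g(u),A^{-1}u\rangle&=[\Gamma,W,P]+[\Gamma,\Phi,\Upsilon]+[\Upsilon,W,\Pi]\\
&\quad+[P,W,\Gamma]+[\Upsilon,\Phi,\Gamma]+[\Pi,W,\Upsilon]=0.
\end{align*}
The first identity already appears in \cite{RL}. Together they give $(\bar g(u),u)_*=0$ for all $u\in\bH^1$. By Lemma \ref{lem:diss}, every solution $y\in C^0([0,T);\bH^1)$ of \eqref{eq:IGEB}, whatever its size, satisfies $\frac{\mathrm d}{\mathrm dt}\|y\|_*^2\leq-4\alpha\|y\|_*^2$, and so
\[
\|y(t)\|_{\bL^2}\leq\sqrt3\,e^{-2\alpha t}\|y^0\|_{\bL^2}\qquad\text{for all }t\in[0,T).
\]
Whether large solutions exist for all time and also decay in $\bH^1$ is a natural next question, which we do not address here.

\end{document}
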